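\documentclass[twoside,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\EE}{{\mathbb E}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\mm}{{\mathfrak m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\title{Tate Resolutions, One Variable at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Eisenbud and Schreyer that describes the Tate resolution of one complete intersection over another. The map joining Tate's complex to its dual is a composite of connecting homomorphisms, each of which is an isomorphism because it comes from a matrix factorization. The proof works over any commutative ring.
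\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Tate Resolutions}
Let $M$ be a finitely generated module over a commutative ring $R$, and write $(-)^*=\Hom_R(-,R)$. By a \emph{Tate resolution} of $M$ we mean a doubly infinite complex $\TT$ of finitely generated free modules such that $\TT$ and $\TT^*$ are exact and $\TT$ agrees in high degrees with a free resolution of $M$. Over a local ring it is \emph{minimal} if its differentials have entries in the maximal ideal.

This note concerns the following situation:
\medbreak
\noindent $(*)$\quad $g_1,\dots,g_c$ and $f_1,\dots,f_n$ are regular sequences in a ring $S$, with $c\geq 1$, generating ideals $I\subset J$; and $R=S/I$, $M=S/J$.
\medbreak
\noindent Write $g_j=\sum_i a_{i,j}f_i$. From the matrix $A=(a_{i,j})$, Tate \cite{Tate} built an $R$-free resolution $\FF$ of $M$. Eisenbud and Schreyer \cite[Theorem 2.2]{ES} proved, for Gorenstein $S$, that the $c\times c$ minors of $A$ define a map from $\FF$ to a shift of $\FF^*$ whose mapping cone is a Tate resolution of $M$. We prove this for every commutative ring $S$ (Theorem~\ref{main}). The only tools are the long exact sequence in homology and the acyclicity of the Koszul complex of a regular sequence. Tate's theorem is reproved along the way.

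The construction has been found several times. Herzog and Martsinkovsky \cite{HM} glued Tate's complex to its dual in an earlier setting. Kustin and \c{S}ega \cite[Section 4]{KS} proved the theorem for any local ring $(S,\mm)$ with $I\subset\mm J$. Diethorn \cite[Section 4]{Di} treated Cohen-Macaulay local rings and proved that the resolution is self-dual; she also records a construction announced without proof by Buchweitz, Pham and Roberts.

The proofs in \cite{ES,KS,Di} all first determine the homology of $\FF^*$ and then show that the minors of $A$ give a generator of it. In \cite{ES} this uses Gorenstein duality, a functoriality theorem for $\Tor$, and a comparison of $\Ext$ over $S$ and over $R$ by induction on depth. In \cite{KS} and \cite{Di} it uses the computation of $\Ext_R(M,R)$ and of Koszul homology from the theory of quasi-complete intersections \cite{AHS}, followed by a chase through a double complex. Here both steps disappear. We factor the map into $c$ quasi-isomorphisms (Theorem~\ref{trade}) without computing the homology of any of the complexes involved, and without using that the $f_i$ form a regular sequence.

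The ingredients are old. The operators $t_j$ below are those of Eisenbud \cite{Ei}, and Lemma~\ref{zero} is a form of his argument that a matrix factorization gives an exact complex. Regarding the construction of Shamash \cite{Sh} and Eisenbud as a matrix factorization of $\sum g_jt_j$ is the point of view of Avramov and Buchweitz \cite{AvB} and of Burke and Walker \cite{BW}; the latter build resolutions from it using cohomology on projective space. What we contribute is the factorization in Theorem~\ref{trade} and the resulting proof.

\subsection*{Maximal Cohen-Macaulay Approximations}
Over a Gorenstein local ring, a \emph{maximal Cohen-Macaulay (MCM) approximation} of $M$, in the sense of Auslander and Buchweitz \cite{AB}, is a surjection onto $M$ from an MCM module whose kernel has finite projective dimension. In the situation $(*)$ one can read such an approximation from the Tate resolution, as in \cite{ES}; see Corollary~\ref{MCM}. The last section, which is independent of the others, gives a short proof of the other theorem of \cite{ES}, concerning arbitrary modules.

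\begin{example}\label{hypersurface}
The case $c=1$ is well known and contains the idea. Let $(\KK,\delta)$ be the Koszul complex of the $f_i$, and choose $a\in K_1$ with $\delta(a)=g$. The operator $d=\delta+ta$ on $\KK[t,t^{-1}]$ satisfies $d^2=gt$, so it becomes an exact complex modulo $g$. The positive powers of $t$ span a subcomplex, which is a shift of $\FF^*$, and the quotient is $\FF$. The only part of $d$ that passes from one half to the other is multiplication by $a$ on the coefficient of $t^0$. This is therefore a quasi-isomorphism.

For general $c$ there are variables $t_1,\dots,t_c$, and the exponents occurring in $\FF$ and in $\FF^*$ fill two opposite orthants of $\mathbb Z^c$. We go from one to the other by changing the sign of one exponent at a time. Each step works just as for $c=1$.
\end{example}

\section{From divided powers to polynomials}\label{variables}

In this section $S$ is a commutative ring, $f_1,\dots,f_n$ are arbitrary elements of $S$, and $g_j=\sum_ia_{i,j}f_i$ for $1\le j\le c$. We set $I=(g_1,\dots,g_c)$ and $R=S/I$. Unmarked tensor products are over $S$. Our one assumption is that the $g_j$ are \emph{independent} in the sense of Lech \cite{Le}:
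\begin{equation}\label{indep}
\textstyle\sum_j g_jr_j=0 \quad\Longrightarrow\quad r_1,\dots,r_c\in I .
\end{equation}
A regular sequence is independent, since its relations are generated by the Koszul relations.

Let $\KK=\bigwedge S^n$ be the Koszul complex, with $\delta(e_i)=f_i$. Put
$$
\textstyle a_j=\sum_ia_{i,j}e_i,\qquad \alpha=a_1\wedge\cdots\wedge a_c ,
$$
so that the coordinates of $\alpha$ are the $c\times c$ minors of $A=(a_{i,j})$. Acting on $\KK$ by left multiplication, the $a_j$ anticommute, have square zero, and satisfy $\delta a_j+a_j\delta=g_j$.

Let $t_1,\dots,t_c$ be variables of homological degree $-2$. If $P$ is a graded $S[t_1,\dots,t_c]$-module that is free over $S$, these identities show that the operator
$$
\textstyle d=\delta+\sum_j a_jt_j \quad\text{on }\KK\otimes P
\qquad\text{satisfies}\qquad d^2=\sum_jg_jt_j .
$$
Thus $\CC(P):=(R\otimes\KK\otimes P,\,d)$ is a complex of free $R$-modules, and each $t_j$ is an endomorphism of it.

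Set $D_j=S[t_j,t_j^{-1}]/t_jS[t_j]$. This module has basis $1,t_j^{-1},t_j^{-2},\dots$, and $t_j\cdot 1=0$. The two complexes of interest are
$$
\FF=\CC(D_1\otimes\cdots\otimes D_c),\qquad \GG=\CC(S[t_1,\dots,t_c]).
$$
Reading $t_j^{-k}$ as the $k$-th divided power of a variable of degree $2$ with boundary $a_j$, one recognizes $\FF$ as Tate's complex, which is also the Eisenbud-Shamash construction on $\KK$.

\begin{theorem}\label{trade}
Define $\phi:\FF\to\GG$ on elements $xt^u$, with $x\in R\otimes \KK$, by
$$
\phi(xt^u)=\begin{cases}\alpha\wedge x&\text{if }u=0,\\ 0&\text{otherwise.}\end{cases}
$$
Then $d\phi=(-1)^c\phi d$, and $\phi$ induces isomorphisms $H_i(\FF)\to H_{i+c}(\GG)$ for all $i$.
\end{theorem}

\begin{lemma}\label{zero}
Each $t_j$ acts as zero on the homology of $\CC(P)$. In particular, if some $t_j$ is bijective on $P$, then $\CC(P)$ is exact.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{zero}]
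Lift a cycle of $\CC(P)$ to $x\in\KK\otimes P$, and write $dx=\sum g_jy_j$. Applying $d$ gives $\sum g_j(t_jx-dy_j)=0$. Since $\KK\otimes P$ is free over $S$, we may apply (\ref{indep}) to each coordinate. We get $t_jx\equiv dy_j$ modulo $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trade}]
For $0\le j\le c$ set
$$
P_j=D_1\otimes\cdots\otimes D_j\otimes S[t_{j+1},\dots,t_c],
$$
so that $\CC(P_c)=\FF$ and $\CC(P_0)=\GG$. For $j\geq1$, let $L_j$ be obtained from $P_j$ by replacing the factor $D_j$ with $S[t_j,t_j^{-1}]$. The definition of $D_j$ gives a short exact sequence of complexes
$$
0\longrightarrow \CC(P_{j-1})\xrightarrow{\ t_j\ }\CC(L_j)\longrightarrow\CC(P_j)\longrightarrow0 .
$$
The middle complex is exact by Lemma~\ref{zero}, so the connecting homomorphism is an isomorphism.

To compute it, let $s:\CC(P_j)\to\CC(L_j)$ be the $R$-linear section $xt^u\mapsto xt^u$. It commutes with $\delta$, with all the $a_i$, and with $t_i$ for $i\ne j$. It also commutes with $t_j$, except on monomials with $u_j=0$, which $t_j$ kills in $P_j$ but not in $L_j$. Hence $ds-sd=t_j\phi_j$, where $\phi_j:\CC(P_j)\to\CC(P_{j-1})$ is given by
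$$
\phi_j(xt^u)=\begin{cases}(a_j\wedge x)\,t^u&\text{if }u_j=0,\\ 0&\text{otherwise.}\end{cases}
$$
Since $ds-sd$ anticommutes with $d$, so does $\phi_j$, and the map it induces on homology is the connecting isomorphism. Finally, $\phi=\phi_1\circ\cdots\circ\phi_c$.
\end{proof}

\section{Nested regular sequences}\label{nested}

We keep the notation of Section~\ref{variables}, and now assume $(*)$. We set $m=n-c$. It remains to recall why $\FF$ is a resolution and to recognize $\GG$ as its dual. The first fact is \cite[Theorem 4]{Tate}; we include a proof because it follows from the same lemma.

\begin{proposition}[Tate]\label{tate}
$\FF$ is an $R$-free resolution of $M$.
\end{proposition}

\begin{proof}
Clearly $H_0(\FF)=M$. We use induction on $c$, starting from $c=0$, where $\FF$ is the Koszul complex. Let $\FF'$ be the resolution of $M$ over $R'=S/(g_1,\dots,g_{c-1})$ given by induction. The map $t_c:\FF\to\FF$ is surjective with kernel $\FF'/g_c\FF'$. It is zero on homology by Lemma~\ref{zero}, so $H_i(\FF)$ embeds in $H_{i+1}(\FF'/g_c\FF')=\Tor_{i+1}^{R'}(R,M)$. This vanishes for $i\geq1$, because $g_c$ is a non-zerodivisor on $R'$.
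\end{proof}

Choose an isomorphism $\beta:\bigwedge^nS^n\to S$, and extend it by zero to the other exterior powers. Let $x\mapsto\tilde x$ be the anti-automorphism of $\KK$ that reverses products; on $K_p$ it is multiplication by $(-1)^{\binom p2}$. The form
$$
\langle x,y\rangle=\beta(\tilde x\wedge y)
$$
identifies $R\otimes\KK$ with its dual. We extend it to $\GG\times\FF$ by setting $\langle xt^u,yt^{-v}\rangle=\langle x,y\rangle$ if $u=v$, and $0$ otherwise.

\begin{proposition}\label{dual}
This pairing identifies $G_{n-i}$ with $F_i^*$, and the differential of $\GG$ with the transpose $d^*$ of the differential of $\FF$.
\end{proposition}

\begin{proof}
The monomial bases are dual up to units, so it is enough to see that $t_j$, $a_j$ and $\delta$ are self-adjoint. For $t_j$ this is immediate, and for $a_j$ it follows from $\widetilde{a_j\wedge x}=\tilde x\wedge a_j$. If $x\in K_p$ and $y\in K_{n+1-p}$ then $x\wedge y=0$, so $\delta x\wedge y=(-1)^{p-1}x\wedge\delta y$. As $\binom{p-1}2+(p-1)=\binom p2$, this says that $\langle\delta x,y\rangle=\langle x,\delta y\rangle$.
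\end{proof}

Write $\FF^*[-m]$ for the complex with $F^*_{m-i}$ in homological degree $i$ and differential $(-1)^cd^*$. Let $\pi:\FF\to R\otimes\KK$ be the projection that takes the coefficient of $t^0$, and let $\phi':R\otimes\KK\to(R\otimes\KK)^*$ be the map $x\mapsto\langle\alpha\wedge x,-\rangle$.

\begin{theorem}\label{main}
The composite
$$
\phi=\pi^*\circ\phi'\circ\pi:\ \FF\longrightarrow\FF^*[-m]
$$
is a map of complexes and a quasi-isomorphism. In particular it carries $M=H_0(\FF)$ isomorphically onto $H_0(\FF^*[-m])$. Its mapping cone $\TT$, given by
$$
T_i=F_i\oplus F^*_{m-1-i},\qquad
\partial=\begin{pmatrix}d&0\\ \phi&(-1)^{c+1}d^*\end{pmatrix},
$$
is a Tate resolution of $M$ over $R$.

If $\mm\supset J$ is an ideal with $I\subset\mm J$, then $\partial$ has entries in $\mm R$. Thus $\TT$ is minimal when $(S,\mm)$ is local and $I\subset \mm J$.
\end{theorem}

\noindent{\bf Remark:} For Gorenstein $S$ this is \cite[Theorem 2.2]{ES}. The shift is printed there as $c$. That is the shift from $\KK$ to $\KK$; after $\KK$ is identified with its dual it becomes $m=n-c$, in agreement with \cite[Proposition 1.1]{ES} and \cite{KS}.

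\begin{proof}[Proof of Theorem~\ref{main}]
Under the identification of Proposition~\ref{dual}, $\pi^*$ is the inclusion of $R\otimes\KK$ in $\GG$, so $\phi$ is the map of Theorem~\ref{trade}. Hence it is a quasi-isomorphism of complexes, and $\TT$ is exact. In degrees $\geq m$ the complex $\TT$ agrees with $\FF$, which resolves $M$ by Proposition~\ref{tate}.

Reversing the product $\tilde x\wedge\tilde\alpha\wedge y$ gives
$\langle\alpha\wedge x,y\rangle=(-1)^{\binom n2+\binom c2}\langle\alpha\wedge y,x\rangle$, so $\phi^*=\pm\phi$. Up to a shift and an overall sign, $\TT^*$ is therefore the mapping cone of $\pm\phi$, and it too is exact.

If $I\subset\mm J$, write $g_j=\sum_i b_{i,j}f_i$ with $b_{i,j}\in\mm$. The $f_i$ are independent, so $a_{i,j}-b_{i,j}\in J$, and thus $a_{i,j}\in\mm$. Up to units, the nonzero entries of $\partial$ are the $f_i$, the $a_{i,j}$, and the $c\times c$ minors of $A$. All of these lie in $\mm$.
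\end{proof}

When $n=c$ we have $H_0(\FF^*)=(I:J)/I$, and $\phi$ is multiplication by $\det A$ up to a unit. The theorem then gives the classical linkage formulas $I:J=I+(\det A)$ and $I:\det A=J$; see \cite{Wi}.

\begin{corollary}\label{MCM}
Suppose that $(S,\mm)$ is a Gorenstein local ring and $I\subset\mm J$. Then $M'=\coker(T_1\to T_0)$, with the map to $M$ induced by the projection $T_0\to F_0$, is an MCM approximation of $M$. It has no free summand, its minimal free resolution is $\TT_{\geq0}$, and its minimal number of generators is
$$
1+\sum_{0\le i\le (n-c-1)/2}\binom n{c+1+2i}\binom{c-1+i}{i}.
$$
\end{corollary}

\begin{proof}
Since $\TT$ is exact and minimal, $\TT_{\ge 0}$ is the minimal resolution of $M'$. Also $M'$ is a syzygy of arbitrarily high order, hence MCM. The projection $\TT_{\geq0}\to\FF$ is a surjection of resolutions whose kernel is a finite free complex $F_0^*\to\cdots\to F^*_{m-1}$. So $M'\to M$ is surjective, and this complex resolves its kernel. Since $\TT^*$ is exact and minimal, $M'^*=\ker(T_0^*\to T_1^*)$ lies in $\mm T_0^*$, so no map $M'\to R$ is surjective. The displayed number is the rank of $T_0=F_0\oplus F_{m-1}^*$.
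\end{proof}

This is \cite[Corollary 2.3]{ES}, where the term $i=0$ appears in the figure but is omitted from the printed sum.

\section{The top homotopy for an arbitrary module}\label{top}

Eisenbud and Schreyer deduce their theorem from the following result \cite[Theorem 1.2]{ES}. We have not needed it, but it also has a short proof. In this section $I$ is any ideal of a commutative ring $S$, and $R=S/I$.

\begin{theorem}
Let $(\EE,\partial)$ be an $S$-free resolution of $R$ of length $c$, with $E_0=S$, with $E_c=S\epsilon$ of rank one, and with $\partial\epsilon\in IE_{c-1}$; the last two conditions hold if $\partial_c\cong\partial_1^*$. Let $(\KK,\delta)$ be an $S$-free resolution of an $R$-module $M$, and let $\sigma:\EE\otimes\KK\to\KK$ be a map of complexes lifting the multiplication $R\otimes M\to M$. Then $x\mapsto\sigma(\epsilon\otimes x)$ defines a map of complexes $R\otimes\KK\to R\otimes\KK$ of degree $c$, which induces an isomorphism
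$$
M=H_0(R\otimes\KK)\longrightarrow H_c(R\otimes\KK)=\Tor^S_c(R,M).
$$
\end{theorem}

\begin{proof}
We have $\delta\sigma(\epsilon\otimes x)=\sigma(\partial\epsilon\otimes x)+(-1)^c\sigma(\epsilon\otimes\delta x)$, and the first term on the right lies in $I\KK$. This proves the first assertion.

Resolving the first argument of $\Tor$ by $\EE$ gives an identification $\Tor_c^S(R,N)=E_c\otimes N=N$, natural in the $R$-module $N$. Resolving the second argument instead, we see that $\Tor^S_c(R,R)=H_c(R\otimes\EE)$ is generated by $1\otimes\epsilon$. This class thus corresponds to a unit $w\in R$.

Now let $x\in K_0$ have image $\mu\in M$. The map $\sigma(-\otimes x):\EE\to\KK$ is a map of resolutions lifting the homomorphism $R\to M$ that sends $1$ to $\mu$. By naturality, the class of $\sigma(\epsilon\otimes x)$ in $\Tor_c^S(R,M)=M$ is $w\mu$. So the map in question is multiplication by $w$.
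\end{proof}

\end{document}
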